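# The modulus of continuity of log-concave approximation, with applications to estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the log-concave approximation of a distribution on $\mathbb R^d$ can move in total variation when the distribution is perturbed by $\delta$ in Mallows distance $D_1$, relative to its scale. Up to universal constant factors, the answer is $\min(1,\delta)^{1/2}$ for $d=1$ and $\min(1,d\delta)^{1/4}$ for every $d\ge2$. Earlier bounds placed the exponent between $1/4$ and $1/2$. For $d\ge 2$ we also find the modulus for every Mallows distance of finite order. The results yield minimax rates for estimating the approximation from heavy-tailed data, and these rates are attained by maximum likelihood.

## 1. Introduction

A log-concave density can be estimated by maximum likelihood without any tuning parameter. We refer to Dümbgen and Rufibach (2009) for the real line, to Cule, Samworth and Stewart (2010) for higher dimensions, and to Samworth (2025) for a recent survey. The estimator is obtained by applying the mapping
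$$
Q\mapsto f_Q:=\operatorname*{arg\,max}_{f\text{ log-concave density}}\int\log f\,dQ
$$
to the empirical distribution. Dümbgen, Samworth and Schuhmacher (2011), cited below as [DSS], showed that $f_Q$ exists precisely when $Q$ has a finite first moment and is not concentrated on a hyperplane. Their Theorem 2.15 states that the mapping is continuous from Mallows distance $D_1$ to total variation distance.

Our aim is to find the modulus of continuity in that theorem. The closest earlier work is by Barber and Samworth (2021). For the Hellinger distance $H(f,g):=\|\sqrt f-\sqrt g\|_2$ they proved local Hölder continuity with exponent $1/4$, and they showed that this exponent is optimal for $H$. Since
$$
H(f,g)^2\le\|f-g\|_1\le2H(f,g),
$$
the best exponent for total variation lies in $[1/4,1/2]$. Their example does not decide the matter. It rests on a tail of mass about $\sqrt\delta$ outside the support of one of the two densities, and such a tail contributes $\delta^{1/4}$ to the Hellinger distance but only $\sqrt\delta$ to the total variation distance. The question is whether a change near the boundary can force a much larger change in the bulk.

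Two classical facts suggest that the answer may depend on the dimension. Least squares projection onto linear splines is bounded in supremum norm, uniformly over all meshes, on the line (Ciesielski, 1963) but not in the plane (Oswald, 2008). Moreover, the kinks of a piecewise affine convex function on the line can be varied independently, whereas in the plane one kink may determine all others (Johansen, 1974). Our proofs use the ideas of Ciesielski and Johansen.

In Section 2 we show that the exponent equals $1/2$ on the line, without logarithmic loss and without any further assumption on the distributions. In every higher dimension it equals $1/4$, and the new point there is the lower bound. Section 3 contains statistical consequences. All proofs are in Section 4.

## 2. Continuity of log-concave approximations

Let $\Phi$ be the set of upper semicontinuous concave functions $\phi:\mathbb R^d\to[-\infty,\infty)$ with $\phi(x)\to-\infty$ as $\|x\|\to\infty$, and put
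$$
L(\phi,Q):=\int\phi\,dQ-\int e^{\phi}+1,\qquad L(Q):=\sup_{\phi\in\Phi}L(\phi,Q).
$$
Integrals without a specified measure refer to Lebesgue measure. Let $\mathcal Q=\mathcal Q(d)$ consist of the distributions with finite first moment which are not concentrated on a hyperplane. By Theorem 2.2 of [DSS], $L(Q)$ is real if and only if $Q\in\mathcal Q$. In that case $L(\cdot,Q)$ has the unique maximizer $\log f_Q$. The approximation is affine equivariant.

### 2.1. The modulus of continuity

For $1\le p<\infty$ let $D_p(P,Q)$ be the minimum of $(\mathbb E\|X-Y\|^p)^{1/p}$ over all couplings of $X\sim P$ and $Y\sim Q$. We use the same notation for densities. Following Barber and Samworth (2021), we measure the scale of $P$ by
$$
\varepsilon(P):=\min_{\|u\|=1}\mathbb E|u^\top(X-\mathbb EX)|,\qquad X\sim P.
$$
Among distributions with finite first moment, it is positive exactly on $\mathcal Q$, and $|\varepsilon(P)-\varepsilon(Q)|\le2D_1(P,Q)$. Define
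$$
\omega_{d,p}(\delta):=\sup\bigl\{\|f_P-f_Q\|_1:\ P,Q\in\mathcal Q(d),\ D_p(P,Q)\le\delta\,\varepsilon(P)\bigr\}.
$$
Throughout, $c$ and $C$ denote positive universal constants which may change from line to line. Subscripts indicate dependence on parameters.

**Theorem 2.1 (Modulus with respect to $D_1$).** *For all $\delta>0$,*
$$
c\min(1,\delta)^{1/2}\le\omega_{1,1}(\delta)\le C\min(1,\delta)^{1/2},
$$
*and for all $d\ge2$,*
$$
c\min(1,d\delta)^{1/4}\le\omega_{d,1}(\delta)\le C\min(1,d\delta)^{1/4}.
$$

This theorem follows from the three more detailed results below.

### 2.2. The one-dimensional case

On the line we also control the Mallows distance between the approximations.

**Theorem 2.2.** *Let $P,Q\in\mathcal Q(1)$ and suppose that $\delta:=D_1(P,Q)/\varepsilon(P)<1/4$. Then*
$$
\|f_P-f_Q\|_1+\frac{D_1(f_P,f_Q)}{\varepsilon(P)}\le C\sqrt\delta .
$$

The proof changes one distribution function into another by sweeping from left to right. Two quantities are monotone along such a sweep, and together they bound the length of the resulting path of densities.

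### 2.3. Extremal pairs and higher dimensions

All our lower bounds come from perturbing a distribution whose approximation is uniform on a cube.

**Theorem 2.3 (Extremal pairs).** *Let $0<s\le1/d$. There exist random vectors $X\in[-\frac12,\frac12]^d$ and $\Delta\in\mathbb R^d$ such that the distributions $P$ of $X$ and $Q$ of $X+\Delta$ belong to $\mathcal Q$ and have the following properties.*

*(a) The density $f_P$ is uniform on $[-\frac12,\frac12]^d$, and $\varepsilon(P)\ge1/6$.*

*(b) $\Pr(\Delta\ne0)\le ds$, and $\mathbb E\|\Delta\|^p\le C_p\,d\,s^{p+1}$ for every $p\ge1$.*

*(c) If $d=1$, then $\|f_P-f_Q\|_1\ge cs$ and $D_1(f_P,f_Q)\ge cs$. If $d\ge2$, then $\|f_P-f_Q\|_1\ge c\sqrt{ds}$ and $D_1(f_P,f_Q)\ge c\sqrt s$.*

*(d) Let $B$ be an independent Bernoulli variable with mean $\theta\in(0,1]$. Then the distribution of $X+B\Delta/\theta$ also has the approximation $f_Q$.*

Thus both bounds in Theorem 2.2 are sharp. In the plane, moving a mass of order $s$ over a distance of order $s$ can displace the approximation by an amount of order $\sqrt s$. This rules out exponents above $1/4$ even if the approximations are compared in $D_1$.

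**Theorem 2.4 (Modulus with respect to $D_p$).** *For $d\ge2$, $1\le p<\infty$ and $\delta>0$,*
$$
c_p\min(1,d\delta)^{p/(2p+2)}\le\omega_{d,p}(\delta)\le C\min(1,d\delta)^{p/(2p+2)}.
$$

**Remark 2.5.** For $p=1$ the upper bound is due to Barber and Samworth (2021), apart from the explicit dependence on $d$, and our proof of it follows their scheme. The upper bound remains valid for $d=1$. We do not determine the order of $\omega_{1,p}$ for $p>1$.

## 3. Applications to estimation problems

Let $\hat Q_n$ be the empirical distribution of $n$ independent observations from $Q$. The maximum likelihood estimator is $\hat f_n:=f_{\hat Q_n}$, with $\hat f_n:=0$ if $\hat Q_n\notin\mathcal Q$. We consider it as an estimator of $f_Q$ on the class
$$
\mathcal Q_{q,A}:=\Bigl\{Q\in\mathcal Q:\ \varepsilon(Q)\ge1,\ \int\|x\|^q\,Q(dx)\le A\Bigr\}.
$$

**Theorem 3.1 (Heavy tails).** *Let $1<q<\min\{2,d/(d-1)\}$, and let $A$ be sufficiently large in terms of $d$ and $q$. Then, as $n\to\infty$,*
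$$
\inf_{\tilde f_n}\sup_{Q\in\mathcal Q_{q,A}}\mathbb E\|\tilde f_n-f_Q\|_1\asymp
\begin{cases}n^{-(q-1)/(2q)},&d=1,\\ n^{-(q-1)/(4q)},&d\ge2,\end{cases}
$$
*where the infimum is over all estimators. The estimator $\hat f_n$ attains these rates.*

**Remark 3.2 (Regression).** In the model $Y_i=\mu(x_i)+\varepsilon_i$ of [DSS, Section 3], the error density is estimated by the approximation $\hat f$ of the empirical distribution of the residuals $Y_i-\hat\mu(x_i)$. Let $Q\in\mathcal Q(1)$ be the distribution of the errors and $\hat Q_n$ their empirical distribution. Whenever $\hat f$ exists, Theorem 2.1 gives
$$
\|\hat f-f_Q\|_1^2\le\frac{C}{\varepsilon(Q)}\Bigl(D_1(\hat Q_n,Q)+\frac1n\sum_{i=1}^n|\hat\mu(x_i)-\mu(x_i)|\Bigr).
$$
This holds for an arbitrary fit $\hat\mu$, and $Q$ need not be log-concave.

## 4. Proofs

We begin with two standard bounds. For the first, see also Bobkov and Madiman (2011).

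**Lemma 4.1.** *Let $f=Me^{-V}$ be a log-concave probability density with $\min V=V(x^*)=0$. Then $\int Vf\le d$. If $d=1$, then $M|x-x^*|\le1+V(x)$ for all $x$.*

*Proof.* For $0<\theta<1$, convexity gives $V(x^*+\theta(x-x^*))\le\theta V(x)$. Hence $\int e^{(1-\theta)V}f\le\theta^{-d}$. Apply Jensen's inequality and let $\theta\uparrow1$. For $d=1$,
$$
1\ge M|x-x^*|\int_0^1e^{-\theta V(x)}\,d\theta\ge\frac{M|x-x^*|}{1+V(x)}.\qquad\square
$$

The next lemma describes how the approximation responds to a local change of the distribution function. Let $f=e^\phi$ be a probability density on $[x_0,x_m]$, where $\phi$ is concave, continuous, and affine between consecutive points $x_0<\dots<x_m$. Write $F$ for its distribution function, $M:=\max f$ and $w:=1+\log(M/f)$. Let $\mathcal V$ be the space of continuous functions which are affine between these points.

Fix a cell $I=[x_i,x_{i+1}]$ of length $h$. Denote the slope of $b\in\mathcal V$ on $I$ by $b'_I$, and put $\beta:=\phi'_I$ and $\rho:=\max_If$. Define $v\in\mathcal V$ by
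$$
\int vbf=-b'_I\qquad\text{for all }b\in\mathcal V,\tag{1}
$$
and set
$$
\kappa:=\int v^2f=-v'_I,\qquad\Gamma(y):=f(y)v(y)-\beta\int_{x_0}^yvf+\kappa F(y).
$$

**Lemma 4.2.** *If $\beta\ge0$, then the following hold.*

*(a) $\int|v|wf\le C(M/\rho)^{3/8}(1/h+\beta)$.*

*(b) $\kappa\ge\beta^3/(2\rho)$.*

*(c) On $I$, the function $\Gamma$ is a nonnegative constant. If $\beta h\le1$, this constant is at least $1/(2h^2)$.*

*Proof.* Let $b_0,\dots,b_m$ be the hat basis of $\mathcal V$, and put $v_j:=v(x_j)$. The matrix $A_{jk}:=\int b_jb_kf$ is positive definite and tridiagonal with nonnegative entries. Conjugating it with $\operatorname{diag}((-1)^j)$ gives a positive definite matrix with nonpositive off-diagonal entries, and such a matrix has a nonnegative inverse. For $b=b_j$, the right-hand side of (1) is $1/h$ if $j=i$, is $-1/h$ if $j=i+1$, and vanishes otherwise. Therefore
$$
(-1)^{j-i}v_j\ge0,\qquad A_{ii}v_i\ge1/h,\qquad\kappa\ge v_i/h.\tag{2}
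$$

(a) We use a weighted version of Ciesielski's diagonal dominance argument. For $\lambda\ge0$ and $k=0,1,2$ put
$$
\alpha_k(\lambda):=\int_0^1z^k(1-z)^{2-k}e^{-\lambda z}\,dz,\qquad r:=\sqrt{\alpha_0/\alpha_2},\qquad\gamma:=\frac{\alpha_1}{\sqrt{\alpha_0\alpha_2}}.
$$
The function $\gamma$ is continuous, is less than $1$, and tends to $2^{-1/2}$ at infinity. Hence $1-\gamma\ge c$.

Next, $(\log r)'=(\mu_2-\mu_0)/2$, where $\mu_k$ is the mean of $z$ under the normalized integrand of $\alpha_k$. Monotone likelihood ratios give $0<\mu_0<\mu_2\le\mu_2(0)=3/4$. Since $r(0)=1$ and $r(\lambda)/\lambda\to2^{-1/2}$ at infinity,
$$
1+c\lambda\le r(\lambda)\le\min\{e^{3\lambda/8},\,1+C\lambda\}.\tag{3}
$$

Assign numbers $u_j$ to the knots as follows. Start with the value $1$ at a knot where $f=M$. Moving away from it in either direction, multiply by $r(\lambda)$ when crossing a cell on which $\phi$ drops by $\lambda$. By (3),
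$$
c\,w(x_j)\le u_j\le(M/f(x_j))^{3/8}.
$$
Put $Z:=\sum_j(-1)^{j-i}u_jb_j$. Consider a cell $I'$ on which $\phi$ drops by $\lambda$, crossed from $x_j$ to $x_k$, and let $S:=|I'|f(x_j)$. Since $u_k=ru_j$,
$$
(-1)^{j-i}\int_{I'}Zb_jf=Su_j(1-\gamma)\alpha_0,\qquad
(-1)^{k-i}\int_{I'}Zb_kf=Su_j(1-\gamma)\sqrt{\alpha_0\alpha_2}.
$$
The mean of $\lambda z$ under either of the weights $ze^{-\lambda z}$ and $(1-z)e^{-\lambda z}$ on $[0,1]$ is at most $2$. Consequently,
$$
\begin{aligned}
\int_{I'}wb_jf&\le3w(x_j)S(\alpha_0+\alpha_1)\le6w(x_j)S\alpha_0,\\
\int_{I'}wb_kf&\le3w(x_j)S(\alpha_1+\alpha_2)\le6w(x_j)S\sqrt{\alpha_0\alpha_2}.
\end{aligned}
$$
Summing over cells gives $\int wb_jf\le C(-1)^{j-i}\int Zb_jf$ for every $j$. By (1) and (2),
$$
\int|v|wf\le\sum_j|v_j|\int wb_jf\le C\int Zvf=C\,\frac{u_i+u_{i+1}}h .
$$
Finally, (3) gives $u_i+u_{i+1}\le(M/\rho)^{3/8}(2+C\beta h)$.

(b) We may assume $\beta>0$. Take $b(x)=(x_{i+1}-x)^+$ in (1). Concavity of $\phi$ gives $\int b^2f\le\int_0^\infty z^2\rho e^{-\beta z}\,dz=2\rho/\beta^3$, and the Cauchy–Schwarz inequality gives $1\le\kappa\int b^2f$.

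(c) Differentiation shows that $\Gamma$ is constant on $I$. By (1), $\int vb_jf=0$ for $j<i$. If $i\ge1$, then $v\le v_i$ on $[x_{i-1},x_i]$, so
$$
\int_{x_0}^{x_i}vf=\int_{x_{i-1}}^{x_i}vb_if\le v_iF(x_i).
$$
The resulting inequality is trivial for $i=0$. Together with (2) it yields
$$
\Gamma(x_i)\ge v_i\bigl(f(x_i)-\beta F(x_i)+F(x_i)/h\bigr).
$$
This is nonnegative, because concavity of $\phi$ implies $\beta F(x_i)\le f(x_i)$. If $\beta h\le1$, the bracket is at least $\max\{f(x_i),F(x_i)/h\}$, while
$$
A_{ii}\le F(x_i)+\tfrac e3hf(x_i)\le2h\max\{f(x_i),F(x_i)/h\}.
$$
Now use $v_i\ge1/(hA_{ii})$. $\square$

**Proof of Theorem 2.2.** By Theorem 2.15 of [DSS] and weak lower semicontinuity of $D_1$, it suffices to treat distributions supported on a finite grid $y_0<\dots<y_N$, both having atoms at $y_0$ and $y_N$. By scaling, let $\varepsilon(P)=1$. The distribution functions then satisfy $\int|G_P-G_Q|=\delta$.

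*Step 1: an extended optimization problem.* Let $\mathcal S$ be the space of continuous functions on $[y_0,y_N]$ which are affine between grid points. Let $G$ be constant on each grid interval, with a value between those of $G_P$ and $G_Q$. We do not require $G$ to be monotone. Put
$$
G[b]:=b(y_N)-\int_{y_0}^{y_N}Gb',
$$
and maximize $G[\phi]-\int e^\phi$ over all concave $\phi\in\mathcal S$. For $G=G_P$ we have $G[b]=\int b\,dP$, and the maximizer is $\log f_P$ by Remark 2.10 of [DSS]. The same holds for $Q$.

The values of all these $G$ lie in $[a,1-a]$ for some $a>0$. If $\phi$ has maximum $m$ and oscillation $o$, then
$$
G[\phi]\le m-ao,\qquad\int e^\phi\ge\frac{(y_N-y_0)e^m}{1+o}.
$$
Thus the objective is coercive, uniformly in $G$. It is also strongly concave on bounded sets. Its maximizer $\phi$ is therefore unique and is a Lipschitz function of $G$. The Lipschitz constant may depend on $P$ and $Q$.

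Let $f=e^\phi$. Let $\mathcal V\subset\mathcal S$ consist of the functions whose slope changes only where that of $\phi$ does. The first-order conditions are
$$
\int bf=G[b]\quad(b\in\mathcal V),\qquad\int bf\le G[b]\quad(b\in\mathcal S\text{ convex}).\tag{4}
$$
In particular, $f$ is a probability density. We claim that
$$
1/5\le M:=\max f\le8.\tag{5}
$$
For every 1-Lipschitz $b\in\mathcal S$ we have $|G[b]-\int b\,dP|\le1/4$. Choose a mode $x^*$ with $|\cdot-x^*|\in\mathcal V$. Since $\int|x-x^*|\,dP\ge\varepsilon(P)/2$, Lemma 4.1 and (4) give $1/4\le\int|x-x^*|f\le2/M$. If the grid point $y$ is a median of $P$, then (4) gives $1/(4M)\le\int|x-y|f\le5/4$. This proves (5).

*Step 2: the sweep.* Start from $G_P$ and raise its values to those of $\max(G_P,G_Q)$, one grid interval $J$ at a time, from left to right, at speed $1/|J|$. This takes a total time $T\le\delta$, and we may assume $T>0$. Write $f_\tau=e^{\phi_\tau}$ for the resulting densities, $v:=\partial_\tau\phi_\tau$, and
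$$
\sigma(\tau):=\int|v|\,w_\tau f_\tau,\qquad w_\tau:=1+\log(\max f_\tau/f_\tau).
$$
Clearly $\|\partial_\tau f_\tau\|_1\le\sigma$. Since $\int vf_\tau=0$, Lemma 4.1 and (5) also give $|\partial_\tau\int\zeta f_\tau|\le5\sigma$ for every 1-Lipschitz function $\zeta$. The same sweep can be started from $G_Q$, and it has the same endpoint. It therefore suffices to prove
$$
\int_0^T\sigma(\tau)\,d\tau\le C\sqrt T.\tag{6}
$$

Consider a time at which $\phi_\tau$ is differentiable and the active interval $J$ does not change. The drop in slope at a grid point is a nonnegative function of time. If it vanishes at this time, so does its derivative. Hence $v\in\mathcal V$. Existing kinks persist at nearby times, so the equality in (4) may be differentiated. We obtain (1), where $I$ is the cell of $\phi_\tau$ containing $J$.

*Step 3: two monotone quantities.* Let $F_\tau$ be the distribution function of $f_\tau$, and put
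$$
\beta(\tau):=\phi_\tau'(y),\qquad\Lambda(\tau):=f_\tau(y)-\phi'_\tau(y)F_\tau(y)\qquad(y\text{ in the interior of }J).
$$
As a function of $y\in(y_0,y_N)$, the last expression is constant on each cell, is nondecreasing, and starts at $f_\tau(y_0)>0$. Thus $\Lambda>0$. When $J$ moves to the right, $\beta$ can only jump down and $\Lambda$ can only jump up. Between these jumps both are Lipschitz, with
$$
\dot\beta=-\kappa,\qquad\dot\Lambda=\Gamma
$$
in the notation of Lemma 4.2. Hence $\beta$ is nonincreasing. On the initial time interval where $\beta\ge0$, the function $\Lambda$ is nondecreasing and $\Lambda\le\rho\le8$. We split that time interval into three sets.

Where $\beta h\le1$, Lemma 4.2(a) and (c) give $\sigma\le C\Lambda^{-3/8}\dot\Lambda^{1/2}$. By the Cauchy–Schwarz inequality, these times contribute at most
$$
C\Bigl(T\int_0^8z^{-3/4}\,dz\Bigr)^{1/2}\le C\sqrt T .
$$

Where $\beta h>1$, Lemma 4.2(a) and (b) give $\sigma\le C\rho^{-3/8}\beta$ and $1/\rho\le2|\dot\beta|/\beta^3$. If in addition $\beta\ge T^{-1/2}$, we use $\rho^{-3/8}\le C/\rho$ to obtain $\sigma\le C|\dot\beta|/\beta^2$. These times contribute at most
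$$
C\int_{T^{-1/2}}^\infty z^{-2}\,dz=C\sqrt T .
$$
If instead $\beta<T^{-1/2}$, we use $\sigma\le C(|\dot\beta|\beta^{-1/3})^{3/8}$. By Hölder's inequality, these times contribute at most
$$
CT^{5/8}\Bigl(\int_0^{T^{-1/2}}z^{-1/3}\,dz\Bigr)^{3/8}\le C\sqrt T.
$$

To treat the times with $\beta<0$, replace $G_\tau(x)$ by $1-G_{T-\tau}(-x)$. This is again an upward sweep from left to right. Its maximizers are $\phi_{T-\tau}(-x)$, they satisfy (5), and the active slope is $-\beta(T-\tau)$. The preceding bounds apply to it, and (6) follows. $\square$

For Theorem 2.3 we need a way of recognizing approximations. Let $g$ be a probability density with $\log g\in\Phi$. We say that a distribution $Q$ with finite first moment *spreads* $g$ if
$$
\int U\,dQ\ge\int Ug\quad\text{for all convex }U:\mathbb R^d\to\mathbb R,\qquad\int\log g\,dQ=\int g\log g.
$$
The following lemma is a converse to the moment inequalities in Remark 2.3 of [DSS].

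**Lemma 4.3.** *If $Q$ spreads $g$, then $Q\in\mathcal Q$ and $f_Q=g$. The relation is preserved under forming products.*

*Proof.* Every $\phi\in\Phi$ with nonempty domain is a decreasing limit of real-valued concave functions which are bounded above [DSS, Lemma 4.3]. Hence $\int\phi\,dQ\le\int\phi g$, and
$$
L(\phi,Q)\le\int(\phi g-e^\phi)+1\le\int g\log g=L(\log g,Q).
$$
The statement on products follows from Fubini's theorem, one factor at a time. $\square$

**Lemma 4.4.** *Let $S$ be a convex polygon with at most eight vertices. There is a measure $\pi$ on its vertices, with the same mass and mean as Lebesgue measure on $S$, such that every convex $U:\mathbb R^2\to\mathbb R$ admits an affine function $U_S$ with*
$$
\int U\,d\pi-\int_SU\ge\frac{\operatorname{Leb}(S)}{24}\max_S|U-U_S|.
$$

*Proof.* Let $z$ be the average of the vertices $z_1,\dots,z_k$. Cut $S$ into triangles with apex $z$, and distribute the area of each triangle equally among its three corners. This does not decrease the integral of $U$, and it puts mass $\operatorname{Leb}(S)/3$ at $z$. Distribute that mass equally among $z_1,\dots,z_k$ to obtain $\pi$. If $U_S$ supports $U$ at $z$, the last operation increases the integral by
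$$
\frac{\operatorname{Leb}(S)}{3k}\sum_i(U-U_S)(z_i).
$$
The nonnegative convex function $U-U_S$ attains its maximum over $S$ at a vertex, which proves the claim. $\square$

**Proof of Theorem 2.3.** Let $f$ be the uniform density on the cube. We construct $X$, $\Delta$ and a density $g$ such that
$$
P\text{ spreads }f,\qquad Q\text{ spreads }g,\qquad r\mapsto\log g(X+r\Delta)\text{ is real and affine on }[0,\infty).\tag{7}
$$
Lemma 4.3 then identifies $f_P$ and $f_Q$. It also gives (d), by Jensen's inequality conditionally on $(X,\Delta)$. If $Y\sim f$ and $\|u\|=1$, then $S=u^\top Y$ satisfies $\mathbb ES^2=1/12$ and $\mathbb ES^4\le3(\mathbb ES^2)^2$. Hölder's inequality gives $\mathbb E|S|\ge1/6$, so (7) implies (a). It remains to arrange (7), (b) and (c).

For $d=1$, the construction is a variant of the example of Barber and Samworth (2021). Let $X=\pm1/2$ with equal probabilities. With probability $s/(1+s)$, let $\Delta$ move $X$ outward by an exponential variable with mean $s/2$, and otherwise let $\Delta=0$. Then (b) holds, and (7) holds with
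$$
g(x)=(1+s)^{-1}\exp\bigl(-2(|x|-\tfrac12)^+/s\bigr).
$$
Moreover $\|f-g\|_1=2s/(1+s)$ and $\int|x|(g-f)\ge s/8$, which gives (c).

The main case is $d=2$. After a translation we work on $K:=[-\frac12,\frac12]\times[0,1]$, with coordinates $(x,t)$. Decreasing $s$ by a bounded factor, we may assume that $s=2^{-N}$ with $N$ larger than a universal constant. We also use a small universal constant $\eta\in(0,1]$. The constants $c$ and $C$ in Steps 1–5 depend neither on $N$ nor on $\eta$.

*Step 1: the cells.* For $1\le j\le N$ put
$$
m_j(x,t):=1+(-1)^jx-2^jt,\qquad a_j:=\eta(\sqrt s+2^js),\qquad\ell_j:=\sum_{i=1}^ja_im_i,
$$
and let $\ell_0:=0$. Define
$$
W:=\max_{0\le j\le N}\ell_j,\qquad K_j:=K\cap\{W=\ell_j\}.
$$
The polygons $K_j$ form a herringbone pattern which becomes finer toward the bottom edge of $K$. We need three of its properties.

(i) On $K_j$ we have $m_j\ge0$ if $j\ge1$, and $m_{j+1}\le0$ if $j<N$. Hence $t\le\frac32 2^{-j}$ on $K_j$, and also $t\ge2^{-j-2}$ if $j<N$. It follows that $K_i\cap K_j=\emptyset$ when $|i-j|\ge3$, so each $K_j$ has at most eight sides. It also follows that $|m_i|\le3/2$ on $K_j$ for $i\le j$. The bottom edge meets only $K_N$, and there $W\ge a_N/2\ge\eta/2$.

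(ii) For $|x|\le1/3$ we have $m_{j+1}\le2m_j$. Every such point of $K$ with $m_j\ge0\ge m_{j+1}$ therefore lies in $K_j$, where one condition is omitted for $j=0$ and $j=N$. Thus $\operatorname{Leb}(K_j)\ge2^{-j}/3$, and $K_{j-1}\cap K_j$ contains the segment $\{m_j=0,\ |x|\le1/3\}$.

(iii) For $1\le j<N$ there is a point $q_j\in K_{j-1}\cap K_{j+1}$ with
$$
a_jm_j(q_j)+a_{j+1}m_{j+1}(q_j)=0,\qquad m_j(q_j)\le-1/6 .
$$
Indeed, take $(-1)^jx=-1/2$ and
$$
2^jt=\frac12+\frac{a_{j+1}}{2(a_j+2a_{j+1})}\in\Bigl[\frac23,\frac34\Bigr).
$$
The two relations are immediate. At this point $m_i>0$ for $i<j$ and $m_i<0$ for $i>j+1$, so $W=\ell_{j-1}=\ell_{j+1}$.

*Step 2: the density $g$ on $K$.* By (i), $0\le W\le3\eta(j\sqrt s+2^js)$ on $K_j$. In particular, $W\le C\eta$ on $K$ and $\int_KW\le C\eta\sqrt s$. Let $\Sigma$ be length measure on the bottom edge. For $0\le\lambda\le\eta\sqrt s$, minimize
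$$
\int_K(e^{-W-\ell}+\ell)+\lambda\int e^{-W-\ell}\,d\Sigma
$$
over all affine functions $\ell$, normed by $\max_K|\ell|$. This functional is strictly convex. Its gradient at $0$ has norm at most $C\eta\sqrt s$, and its Hessian is at least $c$ on the unit ball. For small $\eta$, its minimizer $\ell$ thus exists, has norm at most $C\eta\sqrt s$, and is continuous in $\lambda$. Consequently,
$$
|W+\ell|\le C\eta\bigl((j+1)\sqrt s+2^js\bigr)\le C\eta\qquad\text{on }K_j.\tag{8}
$$
Put $g:=e^{-W-\ell}$ on $K$, so that $g\ge1/2$ for small $\eta$. By the first-order conditions, the signed measure
$$
\nu:=(g-1)\operatorname{Leb}|_K+\lambda g\,\Sigma
$$
annihilates all affine functions. Therefore
$$
\int W\,d\nu=-\int_K(W+\ell)(1-g)+\lambda\int(W+\ell)g\,d\Sigma .
$$
The first integral on the right is positive. By (8) it is at most
$$
C\eta^2\sum_{j=0}^N2^{-j}\bigl((j+1)^2s+4^js^2\bigr)\le C\eta^2s.
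$$
For large $N$, the second integral is at least $\eta/8$, by (i). The intermediate value theorem now provides a value
$$
0<\lambda\le C\eta s\qquad\text{with}\qquad\int W\,d\nu=0.\tag{9}
$$
Here $N$ is so large that $C\eta s\le\eta\sqrt s$. We fix this $\lambda$.

Put $\nu_j:=|\nu|(K_j\cup\dots\cup K_N)$. By (8) and (9),
$$
\nu_j\le C\eta\bigl((j+1)2^{-j}\sqrt s+(N-j+1)s\bigr).
$$
Since $N^2\sqrt s\le C$, it follows that
$$
\nu_j\le C\eta2^{-j},\qquad\sum_{j=1}^Na_j\nu_j\le C\eta^2s.\tag{10}
$$

*Step 3: rigidity.* The following is a quantitative form, for our cells, of the rigidity used by Johansen (1974). Let $U$ be convex. Let $\pi_j$ and $U_j$ be given by Lemma 4.4 for $K_j$, and put
$$
e_j:=\max_{K_j}|U-U_j|,\qquad E:=\sum_{j=0}^N2^{-j}e_j .
$$
We claim that
$$
\Bigl|\int U\,d\nu\Bigr|\le C\eta E.\tag{11}
$$
Write $U_j-U_{j-1}=\theta_ja_jm_j+r_j$, where $\theta_j\in\mathbb R$ and $r_j$ is an affine function of $x$ alone. Evaluating on the segment in (ii) shows that $|r_j|\le\frac32(e_{j-1}+e_j)$ on $K$. At the point $q_j$ from (iii),
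$$
U_{j+1}-U_{j-1}=(\theta_j-\theta_{j+1})a_jm_j+r_j+r_{j+1},
$$
and the left-hand side has modulus at most $e_{j-1}+e_{j+1}$. Hence
$$
|\theta_{j+1}-\theta_j|\le C(e_{j-1}+e_j+e_{j+1})/a_j .
$$
Because $a_j\ge\eta s2^j$, summation gives $\max_j|\theta_j-\theta_1|\le CE/(\eta s)$. On $K_j$ we have
$$
U-U_0-\theta_1W=(U-U_j)+\sum_{i=1}^j\bigl(r_i+(\theta_i-\theta_1)a_im_i\bigr).
$$
The measure $\nu$ annihilates $U_0+\theta_1W$, and the cells overlap only in $|\nu|$-null sets. Thus
$$
\Bigl|\int U\,d\nu\Bigr|\le\sum_{j=0}^Ne_j\nu_j+\frac32\sum_{i=1}^N(e_{i-1}+e_i)\nu_i+\frac{CE}{\eta s}\sum_{i=1}^Na_i\nu_i ,
$$
and (11) follows from (10).

*Step 4: the distributions.* The measures $\pi_j$ do not depend on $U$. Define
$$
\Pi:=\frac12\sum_{j=0}^N(\pi_j-\operatorname{Leb}|_{K_j}),\qquad R:=g\operatorname{Leb}|_K+\Pi,\qquad P:=R+\lambda g\,\Sigma .
$$
Since $g\ge1/2$, the measure $R$ is nonnegative. Also $P-\operatorname{Leb}|_K=\nu+\Pi$, so $P$ is a probability measure on $K$. Lemma 4.4 and (ii) give $\int U\,d\Pi\ge E/144$ for convex $U$. By (11), $P$ spreads $f=1_K$ when $\eta$ is small enough.

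Extend $g$ by setting $g(x,t):=g(x,0)e^{t/\lambda}$ for $|x|\le1/2$ and $t<0$, and $g:=0$ at all remaining points. This is a probability density. For small $\eta$, (9) gives
$$
|\partial_t(\ell_j+\ell)|\le C\eta/s\le1/\lambda\qquad\text{for all }j.
$$
On its half-strip of support, $-\log g$ is therefore the maximum of $W+\ell$ and the affine function $(\ell_N+\ell)(x,0)-t/\lambda$. Hence $\log g\in\Phi$, and $\log g$ is affine on each $K_j$ and on the part of the half-strip with $t\le0$.

Draw $X$ from $P$. If it comes from the component $\lambda g\Sigma$, let $\Delta:=(0,-\lambda\xi)$ with an independent standard exponential variable $\xi$. Otherwise let $\Delta:=0$. Then $Q=g\operatorname{Leb}+\Pi$, so (7) holds. For small $\eta$ we have $\Pr(\Delta\neq0)\le\lambda\le s$, which gives (b).

*Step 5: the distance between the approximations.* On $\{|x|<1/3,\ 1/3<t<1\}$ we have $W=a_1m_1^+$. Fix a smooth $\chi\ge0$ with compact support in this set and $\chi(0,1/2)>0$. By (8) and integration by parts,
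$$
\int(f-g)\,\partial_t^2\chi=\int(W+\ell)\,\partial_t^2\chi+O(\eta^2s)
=2a_1\int\chi\Bigl(x,\frac{1-x}2\Bigr)dx+O(\eta^2s).
$$
For small $\eta$ this is at least $c\eta\sqrt s$. The function $\partial_t^2\chi$ is bounded and Lipschitz, so fixing $\eta$ proves (c) for $d=2$.

*Step 6: products.* For $d>2$, take $k=\lfloor d/2\rfloor$ independent copies $(X_i,\Delta_i)$ of the planar pair. If $d$ is odd, add an independent uniform coordinate which is not moved. Property (7) persists by Lemma 4.3.

The number $n_*$ of nonzero $\Delta_i$ is binomial with mean at most $ks\le1$, so all its moments are bounded. Since $\|\Delta\|^p\le n_*^{p-1}\sum_i\|\Delta_i\|^p$, independence gives
$$
\mathbb E\|\Delta\|^p\le k\,\mathbb E\|\Delta_1\|^p\,\mathbb E(1+n_*)^{p-1}\le C_p\,ks^{p+1}.
$$
Also $\Pr(\Delta\ne0)\le ks$, so (b) holds. The bound on $D_1$ in (c) follows by projecting onto the first two coordinates. The other bound follows from
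$$
\|f^{\otimes k}-g^{\otimes k}\|_1\ge c\min\{1,\sqrt k\,\|f-g\|_1\},
$$
which holds for arbitrary probability densities $f$ and $g$ (Kontorovich, 2024). $\square$

The upper bound in Theorem 2.4 uses a variant of the Lipschitz majorants of [DSS] and Barber and Samworth (2021).

**Lemma 4.5.** *Let $P\in\mathcal Q$ with $\varepsilon(P)\ge1/2$, let $\phi=\log f_P$, and let $0<s\le1/(24d)$. Then*
$$
\tilde\phi(x):=\sup_z\bigl\{\phi(x+z)-(\|z\|/s-1)^+\bigr\}
$$
*belongs to $\Phi$ and satisfies $\tilde\phi\ge\phi$ and $\int e^{\tilde\phi}\le1+Cds$.*

*Proof.* Assume that $P$ has mean zero, and write $f_P=Me^{-V}$ with $\min V=0$. Differentiating $L((1+t)\phi,P)$ at $t=0$ and using Lemma 4.1 gives $\int V\,dP=\int Vf_P\le d$.

Let $a+b^\top x$ be an affine minorant of $V$. Integration gives $a\le d$. Integrating $(b^\top x)^+\le V(x)+a^-$ gives $\|b\|/4\le d+a^-$. Thus $a+\|b\|/4\le2d$. Since $V$ is the supremum of its affine minorants, $V\le2d$ on the ball of radius $1/4$ about $0$.

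For $\theta>0$ with $\theta\ge4\|z\|$, the point $x/(1+\theta)$ is a convex combination of $x+z$ and $-z/\theta$, with weights $1/(1+\theta)$ and $\theta/(1+\theta)$. Therefore
$$
f_P(x+z)\le e^{2d\theta}f_P\bigl(x/(1+\theta)\bigr).
$$
Let $\Theta:=4s(1+\xi)$ with $\xi$ standard exponential. Then $\Pr(\Theta\ge4\|z\|)=\exp(-(\|z\|/s-1)^+)$, and so
$$
e^{\tilde\phi(x)}\le\mathbb E\bigl[e^{2d\Theta}f_P(x/(1+\Theta))\bigr].
$$
Integrating over $x$ gives
$$
\int e^{\tilde\phi}\le\mathbb Ee^{3d\Theta}=\frac{e^{12ds}}{1-12ds}\le1+Cds.
$$
The function $\tilde\phi$ is real-valued and concave, and $\tilde\phi\ge\phi$. Integrability of $e^{\tilde\phi}$ implies that $\tilde\phi\in\Phi$. $\square$

**Proof of Theorem 2.4.** For the upper bound, let $\varepsilon(P)=1$ and $D_p(P,Q)\le\delta$. Define $s$ by $ds=(d\delta)^{p/(p+1)}$, so that $(\delta/s)^p=ds$. The bound is trivial if $ds>1/24$. Otherwise $\varepsilon(Q)\ge1/2$, and Lemma 4.5 applies to both distributions.

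Let $\tilde\phi$ be the majorant belonging to $P$. An optimal coupling $(X,Y)$ satisfies $\tilde\phi(Y)\ge\log f_P(X)-\|X-Y\|^p/s^p$. Hence
$$
L(Q)\ge L(\tilde\phi,Q)\ge L(P)-Cds.
$$
By symmetry, $L(P)\ge L(Q)-Cds$. The inequality $L(\frac12(\tilde\phi+\log f_Q),Q)\le L(Q)$ now gives
$$
\int\bigl(e^{\tilde\phi/2}-f_Q^{1/2}\bigr)^2\le L(Q)-L(\tilde\phi,Q)\le Cds.
$$
Also $\int(e^{\tilde\phi/2}-f_P^{1/2})^2\le\int(e^{\tilde\phi}-f_P)\le Cds$. Therefore $\|f_P-f_Q\|_1\le2H(f_P,f_Q)\le C\sqrt{ds}$, as required.

For the lower bound, the pair in Theorem 2.3 satisfies
$$
d\,D_p(P,Q)/\varepsilon(P)\le C_p(ds)^{(p+1)/p}.
$$
Choose $ds=c_p\min(1,d\delta)^{p/(p+1)}$ with $c_p$ small, and apply part (c) of that theorem. $\square$

**Proof of Theorem 2.1.** For $d\ge2$, take $p=1$ in Theorem 2.4. For $d=1$, the upper bound follows from Theorem 2.2 and $\|f_P-f_Q\|_1\le2$. The lower bound follows from Theorem 2.3 with $s=c\min(1,\delta)^{1/2}$. $\square$

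**Proof of Theorem 3.1.** In the stated range of $q$, Theorem 1 of Fournier and Guillin (2015) gives
$$
\mathbb ED_1(\hat Q_n,Q)\le C_{d,q}A^{1/q}n^{-(q-1)/q}.
$$
The upper bounds follow from Theorem 2.1 and Jensen's inequality. The case $\hat Q_n\notin\mathcal Q$ is covered too, because then $D_1(\hat Q_n,Q)\ge1/2$.

For the lower bounds we hide the perturbation in a rare outlier, as Barber and Samworth (2021) did. In Theorem 2.3 take
$$
s:=d^{-1}n^{-(q-1)/(2q)},\qquad\theta:=1/(2nds),
$$
and let $Q_\theta$ be the distribution in part (d). Then
$$
\mathbb E\|B\Delta/\theta\|^q\le C_{d,q}\,n^{q-1}s^{2q}\le C_{d,q},
$$
and $\varepsilon(Q_\theta)\ge1/6-2\mathbb E\|\Delta\|\ge1/7$ for large $n$. After scaling by $7$, both $P$ and $Q_\theta$ belong to $\mathcal Q_{q,A}$.

Since $\Pr(B\Delta\neq0)\le1/(2n)$, samples of size $n$ from the two distributions can be coupled so that they coincide with probability at least $1/2$. By the triangle inequality, every estimator has risk at least $\|f_P-f_Q\|_1/4$ at one of them. Theorem 2.3(c) gives the asserted rates. $\square$
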